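\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{re}[thm]{Remark}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\cV}{\mathcal{M}}
\newcommand{\cSV}{\mathcal{SM}}
\newcommand{\cAV}{\mathcal{AM}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[A short proof of ML-duality]{A short proof of maximum likelihood duality\\ for determinantal varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Draisma and Rodriguez proved that the critical points of a general
likelihood function on $m \times n$-matrices of rank $r$ correspond to
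those on matrices of rank $m-r+1$, where $m \leq n$. We obtain their
theorem by writing the likelihood equations in a form where the duality
amounts to transposing two matrix identities. One dimension count then
determines the rank of the dual point. The proof covers rectangular and
symmetric matrices, and also yields the skew-symmetric variant.
\end{abstract}

\maketitle

\section{Introduction and results}

A table of counts $U=(u_{ij}) \in \NN^{m \times n}$ determines the {\em
likelihood function} $\ell_U(P)=\prod_{ij} p_{ij}^{u_{ij}}$ on matrices $P$
with non-zero entries. A statistician maximizes this function over the
probability distributions in a model. The algebraic version of that task
is to find all critical points of $\ell_U$ on a smooth complex variety.
When $U$ is {\em sufficiently general}, that is, outside the zero set of
some non-zero polynomial, the number of critical points is finite and
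constant. It is called the {\em ML-degree} of the variety \cite{HKS,HS}.

The varieties in this paper come in three kinds. In the {\em rectangular}
case we take $1 \leq r \leq m \leq n$ and
\[ \cV_r:=\Bigl\{P \in (\CC^*)^{m \times n} \Bigm| \rk P=r,\
\textstyle\sum_{ij} p_{ij}=1\Bigr\}. \]
In the {\em symmetric} case $m=n$, and $\cSV_r$ consists of the symmetric
matrices $P \in (\CC^*)^{m \times m}$ of rank $r$, with diagonal entries
$2p_{ii}$ and off-diagonal entries $p_{ij}$, such that $\sum_{i \leq j}
p_{ij}=1$. Here the likelihood function is $\prod_{i \leq j}
p_{ij}^{u_{ij}}$. In the {\em skew-symmetric} case $m=n$, all off-diagonal
entries are required to be non-zero, and the likelihood function is
$\prod_{i<j} p_{ij}^{u_{ij}}$. Writing $S$ for the skew matrix with ones
above the diagonal, we set, for even $r$ and $s$,
\[ \cAV_r:=\Bigl\{P \text{ skew} \Bigm| \rk P=r,\ \textstyle\sum_{i<j}
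p_{ij}=1\Bigr\}, \quad
\cAV'_s:=\{Q \text{ skew} \mid \rk(S-Q)=s\}. \]

Numerical computations led Hauenstein, Rodriguez, and Sturmfels \cite{HRS}
to conjecture the first of the following two results. Both were proved by
Draisma and Rodriguez \cite{DR}.

\begin{thm}[ML-duality for rectangular and symmetric matrices]
\label{thm:Main}
Let $1 \leq r \leq m \leq n$. For sufficiently general $U \in \NN^{m
\times n}$, an explicit involution $P \leftrightarrow Q$ matches the
critical points of $\ell_U$ on $\cV_r$ bijectively with those on
$\cV_{m-r+1}$. Hence the two varieties have equal ML-degrees. The product
$\ell_U(P)\ell_U(Q)$ depends on $U$ only. For $m=n$ and sufficiently
general symmetric $U$, the same statements hold for $\cSV_r$ and
$\cSV_{m-r+1}$.
\end{thm}

\begin{thm}[ML-duality for skew matrices] \label{thm:MainSkew}
Let $r$ be even with $2 \leq r \leq m$, and put $s:=2\lfloor m/2 \rfloor-r$.
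For sufficiently general symmetric $U \in \NN^{m \times m}$ with zero
diagonal, the conclusions of Theorem~\ref{thm:Main} hold for $\cAV_r$ and
$\cAV'_s$.
\end{thm}

The proof in \cite{DR} treats the three cases one at a time. In each it
constructs a spanning set of low-rank tangent vectors, tests the dual
point against such vectors, and finds the rank of that point by comparing
birational maps for all values of $r$ together. Rodriguez \cite{Rod} later
related the critical points on an arbitrary projective variety to those
on a cone over its dual variety. This explains Theorem~\ref{thm:MainSkew},
and Section~\ref{sec:Skew} is essentially his argument together with a
rank count. It does not directly give Theorem~\ref{thm:Main}, for which we
know of no proof other than that in \cite{DR}.

Our proof rests on one observation: the likelihood equations can be written
as a system \eqref{eq:System} in $P$ and its dual $Q$ that survives
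interchanging the two. The remaining ingredients are familiar, and we
prove them as well. The Lagrange form of the likelihood equations and
their consequence for the marginals are in \cite{HRS}, and related matrix
equations occur in \cite[Section 3]{KRS}. The dimension count in
Lemma~\ref{lm:Generic} is modelled on generic strict complementarity in
semidefinite programming \cite{AHO}, \cite[Corollary 8]{NRS}.

\section{ML-duality in the rectangular case} \label{sec:Rect}

We write $P*Q$ and $\frac{U}{P}$ for entry-wise products and quotients,
$\one$ for all-one column vectors, $J$ for the all-one matrix, and $\la
X,Y \ra:=\sum_{ij} x_{ij}y_{ij}=\tr(XY^T)$. A subscript $+$ denotes
summation over an index. Two matrices $P,Z$ of the same size are called
{\em complementary} if
\[ PZ^T=0 \quad \text{and} \quad P^TZ=0. \]
This relation is symmetric, and it implies $\la P,Z \ra=0$.

The first two lemmas serve all three cases. Let $V$ be the space of all $m
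\times n$-matrices, of symmetric $m \times m$-matrices, or of skew $m
\times m$-matrices. The form $\la .,. \ra$ is non-degenerate on $V$. Let
$V_r \subseteq V$ be the locus of rank $r$, and let $\mu$ be the largest
rank in $V$. So $\mu=m$ in the first two cases and $\mu=2\lfloor m/2
\rfloor$ in the third.

\begin{lm} \label{lm:Normal}
The normal space $N_P \subseteq V$ to $V_r$ at $P$ consists of the
matrices in $V$ complementary to $P$. The largest rank in $N_P$ is
$\mu-r$.
\end{lm}

\begin{proof}
The variety $V_r$ is the orbit of $P$ under $P \mapsto gPh$, where $g \in
\GL_m$ and $h \in \GL_n$, with $h=g^T$ in the symmetric and skew cases.
Its tangent vectors at $P$ are therefore the matrices $AP+PB$, with
$B=A^T$ in those two cases. Now
\[ \la Z,AP+PB \ra=\la ZP^T,A \ra+\la P^TZ,B \ra. \]
In the symmetric and skew cases $P^TZ=(ZP^T)^T$, so the two terms are
equal. This proves the first claim. It follows that $N_P$ consists of the
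matrices $F\Lambda G^T$, where the columns of $F$ and $G$ are bases of
$\ker P^T$ and $\ker P$ (with $F=G$ in the symmetric and skew cases), and
$\Lambda$ is any $(m-r) \times (n-r)$-matrix of the same symmetry type as
$P$. Since $\rk F\Lambda G^T=\rk \Lambda$, the second claim follows.
\end{proof}

Let $D$ be the space of complex data matrices: $D=V$ in the first two
cases, while in the skew case $D$ consists of the symmetric matrices with
zero diagonal. Always $V*V \subseteq D$ and $\dim D=\dim V$.

\begin{lm} \label{lm:Generic}
Fix $E \in V$, and let $U \in D$ be sufficiently general. Then all
complementary $P,Z \in V$ with $P*(E+Z)=U$ satisfy $\rk P+\rk Z=\mu$.
\end{lm}

\begin{proof}
For $P \in V_r$, the matrices of rank other than $\mu-r$ form a proper
closed subset of $N_P$ by Lemma~\ref{lm:Normal}. So the complementary
pairs $(P,Z)$ with $\rk P=r$ and $\rk Z \neq \mu-r$ form a variety of
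dimension less than $\dim V_r+\dim N_P=\dim D$. Its image under $(P,Z)
\mapsto P*(E+Z)$ is not Zariski dense in $D$, and only finitely many $r$
occur.
\end{proof}

Criticality only involves $d\log \ell_U$, so it makes sense for complex
$U$ and is unaffected by rescaling $U$. The conclusion of
Lemma~\ref{lm:Generic} is also unaffected, since $P$ can be rescaled along
with $U$. We may therefore normalize the data.

For the rest of this section, $V=\CC^{m \times n}$, and $U$ is any matrix
with $u_{++}=1$ whose entries, row sums, and column sums are all non-zero.
Put
\[ a:=U\one, \qquad b:=U^T\one, \qquad R:=\diag(a), \qquad K:=\diag(b). \]

\begin{lm} \label{lm:Lagrange}
A point $P \in \cV_r$ is critical for $\ell_U$ if and only if
$Z:=\frac{U}{P}-J$ is complementary to $P$.
\end{lm}

\begin{proof}
The gradient of $\log \ell_U$ is $\frac{U}{P}$. The hyperplane $\la J,P
\ra=1$ meets the cone $V_r$ transversally, so $P$ is critical if and only
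if $\frac{U}{P}-\lambda J \in N_P$ for some $\lambda \in \CC$. Pairing
with $P$ shows that $\lambda$ can only be $u_{++}/p_{++}=1$.
\end{proof}

\begin{lm} \label{lm:System}
Suppose that $P*Q=RUK$. Then $P$ is a critical point of $\ell_U$ on
$\cV_{\rk P}$ if and only if
\begin{equation} \label{eq:System}
P\one=a, \qquad P^T\one=b, \qquad PK^{-1}Q^T=aa^T, \qquad
P^TR^{-1}Q=bb^T.
\end{equation}
\end{lm}

\begin{proof}
We have $Z=R^{-1}QK^{-1}-J$, so $P$ and $Z$ are complementary if and only
if
\begin{equation} \label{eq:Half}
PK^{-1}Q^T=(P\one)a^T \quad \text{and} \quad P^TR^{-1}Q=(P^T\one)b^T.
\end{equation}
The $i$-th diagonal entry of $PK^{-1}Q^T$ is $\sum_j
p_{ij}q_{ij}/b_j=a_i^2$, and likewise the $j$-th diagonal entry of
$P^TR^{-1}Q$ is $b_j^2$. Hence \eqref{eq:Half} forces $P\one=a$ and
$P^T\one=b$, and so it is equivalent to \eqref{eq:System}. As $P\one=a$
implies $p_{++}=1$, Lemma~\ref{lm:Lagrange} finishes the proof.
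\end{proof}

\begin{thm}[ML-duality for rectangular matrices] \label{thm:Rect}
Let $P$ be a critical point of $\ell_U$ on $\cV_r$, and define $Q$ by
$P*Q=RUK$. Then $Q$ is a critical point of $\ell_U$ on $\cV_k$, where
$k=1+\rk(\frac{U}{P}-J)$. If $U$ is sufficiently general, then $k=m-r+1$.
\end{thm}

This implies the rectangular half of Theorem~\ref{thm:Main}. Indeed, the
relation $P*Q=RUK$ is symmetric in $P$ and $Q$, so applying
Theorem~\ref{thm:Rect} to $r$ and to $m-r+1$ gives mutually inverse maps.
For data that have not been normalized the relation reads
\[ p_{ij}q_{ij}=\frac{u_{i+}u_{ij}u_{+j}}{u_{++}^3}, \]
and $\ell_U(P)\ell_U(Q)=\ell_U(P*Q)$ depends on $U$ only.

\begin{proof}
Transposing the last two equations in \eqref{eq:System} gives
\[ QK^{-1}P^T=aa^T \quad \text{and} \quad Q^TR^{-1}P=bb^T. \]
Apply both to $\one$. Since $K^{-1}P^T\one=\one$ and $R^{-1}P\one=\one$,
the result is $Q\one=a$ and $Q^T\one=b$. Thus \eqref{eq:System} holds with
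$P$ and $Q$ interchanged, and $Q$ is critical by Lemma~\ref{lm:System}.

To find its rank, note that
\[ RZK=Q-ab^T=(I-a\one^T)Q. \]
The kernel of $I-a\one^T$ is the line spanned by $a=Q\one$, which lies in
$\im Q$. Hence $\rk Z=\rk Q-1$. Finally, $P*(J+Z)=U$, so for sufficiently
general $U$ Lemma~\ref{lm:Generic} gives $\rk Z=m-r$.
\end{proof}

\begin{re}
The formula for $k$ applies to every normalized table with positive
entries, general or not. For instance, if $U$ itself has rank $r$, then
$P=U$ is critical with $Z=0$, and its dual is the rank-one matrix $ab^T$.
For $r<m$ this shows that the last assertion of Theorem~\ref{thm:Rect}
does need generality.
\end{re}

\section{ML-duality in the symmetric case}

Now let $V$ be the space of symmetric matrices. We absorb the factors of
$2$ into the notation. For $P \in \cSV_r$ put $\hat P:=P/2$, so that $\hat
P$ ranges over the symmetric matrices in $\cV_r$. Let $\hat U$ be obtained
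from $U$ by doubling the diagonal and then rescaling to total sum $1$. Up
to an additive constant and a non-zero factor, the log-likelihood $\sum_{i
\leq j} u_{ij} \log p_{ij}$ equals $\sum_{ij} \hat u_{ij} \log \hat
p_{ij}$.

\begin{thm}[ML-duality for symmetric matrices] \label{thm:Sym}
Let $U$ be a sufficiently general symmetric matrix and $P$ a critical
point of $\ell_U$ on $\cSV_r$. Define $\hat Q$ by $\hat p_{ij} \hat
q_{ij}=\hat u_{i+} \hat u_{ij} \hat u_{+j}$. Then $Q:=2\hat Q$ is a
critical point of $\ell_U$ on $\cSV_{m-r+1}$.
\end{thm}

Again the relation between $P$ and $Q$ is symmetric and prescribes each
$p_{ij}q_{ij}$ in terms of $U$. So this completes the proof of
Theorem~\ref{thm:Main}.

\begin{proof}
Both $\hat U/\hat P$ and $J$ lie in $V$, so the proof of
Lemma~\ref{lm:Lagrange} applies inside $V$: a point $P \in \cSV_r$ is
critical if and only if $Z:=\hat U/\hat P-J$ is complementary to $\hat P$.
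This is the same as saying that $\hat P$ is critical on $\cV_r$ for the
data $\hat U$. By the first assertion of Theorem~\ref{thm:Rect}, the
symmetric matrix $\hat Q$ is then critical on $\cV_k$ with $k=1+\rk Z$.
Therefore $Q$ is critical on $\cSV_k$. Lemma~\ref{lm:Generic} for
symmetric matrices gives $\rk Z=m-r$.
\end{proof}

\section{ML-duality in the skew-symmetric case} \label{sec:Skew}

Let $V$ be the space of skew matrices, so that $s=\mu-r$, and normalize
$U \in D$ by $\sum_{i<j} u_{ij}=1$. The off-diagonal entries of $U$ are
assumed non-zero, and entry-wise quotients are given a zero diagonal. Then
the gradient of $\log \ell_U$ at $P$ is $\frac12 \frac{U}{P} \in V$, and the
hyperplane in the definition of $\cAV_r$ is $\la S,P \ra=2$.

\begin{thm}[ML-duality for skew matrices] \label{thm:Skew}
Let $U$ be sufficiently general, and let $P,Q \in V$ satisfy $P*Q=U$. Then
$P$ is a critical point of $\ell_U$ on $\cAV_r$ if and only if $Q$ is a
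critical point of $\ell_U$ on $\cAV'_s$.
\end{thm}

Theorem~\ref{thm:MainSkew} follows, with the involution $P \mapsto
\frac{U}{P}$.

\begin{proof}
Put $Z:=Q-S$, and note that $\la Q,P \ra=2$. If $P$ is critical on
$\cAV_{\rk P}$, then $Q-\lambda S \in N_P$ for some $\lambda$. Pairing
with $P$ gives $\lambda=1$, so $P$ and $Z$ are complementary. Conversely,
if they are complementary, then $\la S,P \ra=\la Q,P \ra=2$ and $Q-S \in
N_P$, so $P$ is a critical point on $\cAV_{\rk P}$.

On the other side, $\cAV'_{\rk Z}$ is open in $S+V_{\rk Z}$. Hence $Q$ is
critical on it if and only if $\frac{U}{Q}=P$ lies in $N_Z$, which again
says that $P$ and $Z$ are complementary. When this common condition holds,
Lemma~\ref{lm:Generic} with $E=S$ gives $\rk P+\rk Z=\mu$. Thus $\rk P=r$
if and only if $\rk Z=s$.
\end{proof}

\section{Conclusion}

The system \eqref{eq:System} also accounts for the shift by one in the rank
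$m-r+1$. Dual critical points have the same marginals as the independence
estimate $ab^T$, and after subtracting it the last two equations become
\[ (P-ab^T)K^{-1}(Q-ab^T)^T=0, \qquad (P-ab^T)^TR^{-1}(Q-ab^T)=0. \]
So $P-ab^T$ and $Q-ab^T$ are complementary for the bilinear forms given by
$R^{-1}$ and $K^{-1}$. They lie in the space of matrices with zero
marginals, a copy of $\CC^{(m-1) \times (n-1)}$, and for general $U$ their
ranks $r-1$ and $m-r$ add up to $m-1$. In this sense ML-duality is the
classical projective duality of determinantal varieties, applied to
matrices with one row and one column fewer.

\end{document}
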